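\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prob}[definition]{Problem}
\newcommand{\mb}{\mathbb}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{Sums of reciprocals of fractional parts on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the weighted number of solutions of Littlewood-type inequalities at almost every point of a smooth non-degenerate manifold. This gives asymptotic formulae for the higher-dimensional sums of reciprocals of fractional parts studied by Fregoli, and shows that the estimate conjectured by Beresnevich, Haynes, and Velani holds on every such manifold. We also extend Beck's upper bound for the discrepancy of Kronecker sequences to these manifolds, with the loss of one factor $\log\log N$.
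\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting Solutions on Manifolds}

Let $\varepsilon>0$, $T\geq1$, and $x\in\mb R$, and consider the integers $q$ such that
$$
\begin{cases}
q\,\|qx\|\,\|qx^2\|\dotsm\|qx^n\|\leq\varepsilon,\\
0<q\leq T,
\end{cases}
$$
where $\|\cdot\|$ is the distance to $\mb Z$. If the powers of $x$ are replaced by independent variables, the mean number of solutions is a sum of volumes. For dependent quantities, even deciding whether there are finitely many solutions is difficult. This is the subject of the Baker--Sprind\v zuk conjectures, proved by Kleinbock and Margulis \cite{KM98}. Our aim is to count the solutions accurately enough to evaluate the sums in which they occur.

Fix $n\geq2$. We write $x^+:=\max\{|x|,1\}$ and $\log x:=\ln\max\{x,e\}$. For $\bs q\in\mb Z^n$ let $|\bs q|:=\max_i|q_i|$ and $\Pi(\bs q):=q_1^+\dotsm q_n^+$. Given $\bs\alpha\in\mb R^n$, put
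$$\rho(\bs q):=\Pi(\bs q)\|\bs q\cdot\bs\alpha\|,\qquad \rho^*(q):=q\|q\alpha_1\|\dotsm\|q\alpha_n\|.$$
Throughout, $\bs q$ is a non-zero integer vector and $q$ is a positive integer. For $\bs T\in[1,+\infty)^n$, $T\geq 1$, and $P>0$ define the weighted counting functions
$$R(\bs\alpha,\bs T,P):=\sum_{\substack{|q_i|\leq T_i\\ \rho(\bs q)\leq P}}\frac1{\rho(\bs q)},\qquad
R^*(\bs\alpha,T,P):=\sum_{\substack{q\leq T\\ \rho^*(q)\leq P}}\frac1{\rho^*(q)}.$$
We abbreviate
$$L=L(\bs T):=\log\max_iT_i,\qquad V=V(\bs T):=\log T_1\dotsm\log T_n.$$

\begin{definition}
Let $U\subset\mb R^d$ be open. A $C^\infty$ map $\bs f:U\to\mb R^n$ is \emph{non-degenerate at} $\bs x$ if its partial derivatives of positive order at $\bs x$ span $\mb R^n$. It is \emph{non-degenerate} if this holds for almost every $\bs x\in U$.
\end{definition}

The identity map and the curve $(x,x^2,\dotsc,x^n)$ are examples. So is any analytic map on a connected domain whose image lies in no affine hyperplane. Our counting result is the following.

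\begin{theorem}\label{thm:count}
Let $\bs f:U\to\mb R^n$ be non-degenerate. For almost every $\bs x\in U$ the vector $\bs\alpha=\bs f(\bs x)$ has the following properties.
\begin{itemize}
\item[$i)$] For all $\bs q$ and $q$,
$$\rho(\bs q)\gg_{\bs\alpha}(\log\Pi(\bs q))^{-n-1},\qquad \rho^*(q)\gg_{\bs\alpha}(\log q)^{-n-1}.$$
\item[$ii)$] For all $A,\eta>0$ and all $\bs T\in[1,+\infty)^n$,
$$R(\bs\alpha,\bs T,L^A)\ll_{\bs\alpha,A,\eta}V(\log L)^{n+1+\eta}.$$
If $T_1=\dotsb=T_n$, the exponent $n+1+\eta$ may be replaced by $2+\eta$.
\item[$iii)$] For all $A,\eta>0$ and all $T\geq1$,
$$R^*(\bs\alpha,T,(\log T)^A)\ll_{\bs\alpha,A,\eta}(\log T)^n(\log\log T)^{2+\eta}.$$
\end{itemize}
\end{theorem}

Subscripts to $\ll$, $\gg$, $\asymp$, and $O$ indicate the parameters on which the implied constants depend.

Part $i)$ is not new, and we list it because it is needed later and comes out of the proof. Its first half is due to Bernik, Kleinbock, and Margulis \cite{BKM01}. Its second half follows from the recent multiplicative convergence theorems of Beresnevich, Datta, and Yang \cite{BDY26} and of Chow, Srivastava, Technau, and Yu \cite{CSTY26}. Parts $ii)$ and $iii)$ also cover the range where solutions are plentiful. For instance, by $iii)$, the system above almost surely has $O(\varepsilon(\log T)^n(\log\log T)^{2+\eta})$ solutions, uniformly in $\varepsilon\leq(\log T)^A$.

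\subsection{Sums of Reciprocals of Fractional Parts}

Suppose that $1,\alpha_1,\dotsc,\alpha_n$ are linearly independent over $\mb Q$, and let
$$S(\bs\alpha,\bs T):=\sum_{0\leq q_i\leq T_i}\frac1{\Pi(\bs q)\|\bs q\cdot\bs\alpha\|},\qquad
S^*(\bs\alpha,T):=\sum_{q\leq T}\frac1{q\|q\alpha_1\|\dotsm\|q\alpha_n\|}.$$
These sums control error terms in uniform distribution and in lattice point problems; see \cite{BHV20}. We consider the following question.

\begin{prob}\label{prob}
Find the asymptotic behaviour of $S(\bs\alpha,\bs T)$ and $S^*(\bs\alpha,T)$ when $\bs\alpha$ is a typical point of a non-degenerate manifold.
\end{prob}

In one dimension, Kruse \cite{Kru64} found the almost sure order $(\log T)^2$, and asymptotic formulae are known; see Borda \cite{Bor23}. In higher dimensions, Schmidt \cite{Sch64} obtained the bound $S\ll(\log T)^{n+1+\eta}$ for cubes and Lebesgue-almost every $\bs\alpha\in\mb R^n$. Lower bounds were given by L\^e and Vaaler \cite{LV15} and by Beresnevich, Haynes, and Velani \cite{BHV20}. The latter authors conjectured that their bound is almost surely of the right order. Fregoli \cite{Fre23} proved this and its dual: for almost every $\bs\alpha\in\mb R^n$,
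\begin{equation}\label{eq:Fre}
S(\bs\alpha,\bs T)\asymp_{\bs\alpha}\log\bar T\log T_1\dotsm\log T_n,\qquad S^*(\bs\alpha,T)\asymp_{\bs\alpha}(\log T)^{n+1},
\end{equation}
where $\bar T:=(T_1\dotsm T_n)^{1/n}$.

The upper bounds in \eqref{eq:Fre} are obtained by integrating over independent coordinates, so they say nothing about a proper submanifold. Inserting Theorem \ref{thm:count} $i)$ into the usual spacing argument doubles the exponent of the logarithm (Lemma \ref{lem:crude}). Our main application solves Problem \ref{prob}.

\begin{theorem}\label{thm:sums}
Let $\bs f:U\to\mb R^n$ be non-degenerate. For almost every $\bs x\in U$, the vector $\bs\alpha=\bs f(\bs x)$ satisfies, for all $\eta>0$, $\bs T\in[1,+\infty)^n$, and $T\geq 1$,
\begin{align}
S(\bs\alpha,\bs T)&=2\sum_{0\leq q_i\leq T_i}\frac{\ln\Pi(\bs q)}{\Pi(\bs q)}+O_{\bs\alpha,\eta}\left(V(\log L)^{n+1+\eta}\right),\label{eq:S}\\
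S^*(\bs\alpha,T)&=\frac{2^n}{(n+1)!}(\log T)^{n+1}+O_{\bs\alpha,\eta}\left((\log T)^n(\log\log T)^{2+\eta}\right).\label{eq:S*}
\end{align}
In particular, \eqref{eq:Fre} holds, and
\begin{equation}\label{eq:sim}
S(\bs\alpha,\bs T)\sim n\log\bar T\log T_1\dotsm\log T_n\qquad\text{as }\min_iT_i\to\infty.
\end{equation}
\end{theorem}

No relation between the $T_i$ is assumed. Already for the identity map, the theorem replaces \eqref{eq:Fre} by asymptotic formulae. In that case the power of $\log T$ in the error term of \eqref{eq:S*} is optimal: by Gallagher's theorem \cite{Gal62}, almost surely infinitely many single terms exceed $(\log q)^n\log\log q$.

Our second application concerns Kronecker sequences. Let
$$\Delta(\bs\alpha,N):=\sup_B\big|\#\{1\leq m\leq N:m\bs\alpha\in B\}-N\operatorname{vol}(B)\big|,$$
where $B$ ranges over the products of $n$ arcs in $(\mb R/\mb Z)^n$. Beck \cite{Bec94} proved that $\Delta(\bs\alpha,N)\ll(\log N)^n(\log\log N)^{1+\eta}$ for almost every $\bs\alpha\in\mb R^n$, and that this fails for $\eta=0$.

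\begin{theorem}\label{thm:disc}
Let $\bs f:U\to\mb R^n$ be non-degenerate. For almost every $\bs x\in U$, all $\eta>0$, and all $N\geq1$,
$$\Delta(\bs f(\bs x),N)\ll_{\bs f,\bs x,\eta}(\log N)^n(\log\log N)^{2+\eta}.$$
\end{theorem}

The proof is in Appendix \ref{app}. This result falls short of a full analogue of Beck's theorem: it has an additional factor $\log\log N$, and we prove no lower bound for the discrepancy on proper submanifolds.

\subsection{Methods}

As in \cite{Bec94} and \cite{Fre23}, we separate the terms according to whether $\rho$ or $\rho^*$ exceeds a power of the logarithm. The terms above this threshold are grouped into boxes on which the summand is almost constant. The two inequalities in Theorem \ref{thm:count} $i)$ concern mutually dual lattices, so each yields an asymptotic count in the boxes associated with the other. This produces the main terms.

The terms below the threshold make up $R$ and $R^*$. We bound them by first moments, following the idea of the appendix to \cite{Fre23} by Bj\"orklund, Fregoli, and Gorodnik. After reducing to curves, we obtain first moments of the expected size once certain exceptional sets are removed. For $R$ we distinguish large and small derivatives, as in \cite{BKM01}. For $R^*$ we replace short arcs by their tangents, a technique of Beresnevich and Yang \cite{BY23} that was adapted to weights in \cite{BDY26}. In both cases the exceptional sets are polynomially small, uniformly in the shape of the box. Hence almost every point lies in only finitely many of them.

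Applied to \eqref{eq:S}, the Erd\H os--Tur\'an--Koksma inequality would only give the exponent $n+1$ in Theorem \ref{thm:disc}. We use instead an inequality involving only the terms with bounded $\rho$. It is in the spirit of Beck's work and of Skriganov's dyadic estimates for lattice point remainders \cite{Skr98}.

\section{Boxes and Curves}

We collect three tools. The first is a standard consequence of transference.

\begin{lem}\label{lem:box}
Let $\Lambda\subset\mb R^D$ be a unimodular lattice, let $B$ be a product of intervals of lengths $b_1,\dotsc,b_D>0$, and let $r\geq1$. Suppose that the dual lattice has no non-zero point $\bs y$ with $|y_i|<r/b_i$ for all $i$. Then
$$\#(\Lambda\cap B)=b_1\dotsm b_D\left(1+O_D(1/r)\right).$$
\end{lem}

\begin{proof}
Rescale the coordinates so that $B$ becomes a unit cube. The new lattice has covolume $(b_1\dotsm b_D)^{-1}$, and its dual has first minimum at least $r$. By Mahler's transference theorem \cite[Chapter VIII]{Cas97}, its last minimum is $O_D(1/r)$. Hence it has a fundamental parallelepiped of diameter $O_D(1/r)$. The translates of this parallelepiped that meet the boundary of the cube have total volume $O_D(1/r)$, and the claim follows.
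\end{proof}

The second tool is a version of the classical fibering argument of Sprind\v zuk and Pyartli; see also \cite{Zha26}.

\begin{lem}\label{lem:fibre}
Let $Z\subset\mb R^n$ be a Borel set such that $\bs g^{-1}(Z)$ is null for every non-degenerate map $\bs g$ from an interval to $\mb R^n$. Then $\bs f^{-1}(Z)$ is null for every non-degenerate $\bs f:U\to\mb R^n$.
\end{lem}

\begin{proof}
Suppose that the derivatives of $\bs f$ of orders $1,\dotsc,l$ at $\bs x_0$ span $\mb R^n$. Put $M:=(l+1)^d$, $w_k:=M+(l+1)^{k-1}$, and $\bs\gamma(\tau):=(\tau^{w_1},\dotsc,\tau^{w_d})$. The numbers $\bs w\cdot\bs\beta$, for multi-indices $\bs\beta$ of order at most $l$, are distinct and smaller than $M(l+1)$. For all other multi-indices they are at least $M(l+1)$. So, for $\bs\beta$ of order at most $l$, the Taylor coefficient of $\tau^{\bs w\cdot\bs\beta}$ in
$$\bs g_{\bs y}(\tau):=\bs f(\bs y+\bs\gamma(\tau))$$
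is $\partial^{\bs\beta}\bs f(\bs y)/\bs\beta!$. Thus $\bs g_{\bs x_0}$ is non-degenerate at $0$. By continuity, there is $r>0$ such that $\bs g_{\bs y}$ is non-degenerate on $(-r,r)$ whenever $|\bs y-\bs x_0|<r$.

By the hypothesis and Fubini's theorem, for almost every $\tau\in(-r,r)$ we have $\bs f(\bs y+\bs\gamma(\tau))\notin Z$ for almost all such $\bs y$. Choosing $\tau$ with $|\bs\gamma(\tau)|<r/2$ shows that $\bs f^{-1}(Z)$ is null in a neighbourhood of $\bs x_0$.
\end{proof}

The third tool is the one-variable case of \cite[Theorem 1.4]{BKM01}.

\begin{theorem}[Bernik--Kleinbock--Margulis]\label{thm:BKM}
Let $\bs f$ be a curve in $\mb R^n$ that is non-degenerate at $x_0$. For every sufficiently small compact interval $I$ around $x_0$ there are $C,\kappa>0$ with the following property. Let $0<\delta\leq1$, $K>0$, and $H_1,\dotsc,H_n\geq1$, and put
$$\xi:=\frac{\delta KH_1\dotsm H_n}{\max_iH_i}.$$
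Then the set of $x\in I$ for which some $\bs h\in\mb Z^n\setminus\{\bs0\}$ satisfies
$$\|\bs h\cdot\bs f(x)\|<\delta,\qquad|\bs h\cdot\bs f'(x)|<K,\qquad|h_i|<H_i\quad(i=1,\dotsc,n)$$
has measure at most $C\max\{\delta,\xi\}^\kappa$.
\end{theorem}

In \cite{BKM01} it is assumed that $\xi\leq1$. For $\xi>1$ the statement is trivial.

\section{Proof of Theorem \ref{thm:count}}

The vectors $\bs\alpha$ violating the conclusion form a Borel set, since the parameters may be restricted to rational values. By Lemma \ref{lem:fibre}, we may assume that $\bs f$ is a curve.

In the open set of non-degenerate points, the zeros of each $f_i'$ have finite order and are therefore isolated. So it suffices to work on a compact interval $I$ to which Theorem \ref{thm:BKM} applies and on which no $f_i'$ vanishes. It also suffices to treat fixed $\eta>0$ and $A\geq n+2$. Implied constants in this section may depend on $\bs f,I,A,\eta$. In almost sure statements they may depend on $x$ as well. The quantities $\rho$ and $\rho^*$ refer to $\bs\alpha=\bs f(x)$.

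\subsection{Estimating the sum $R$}

Call $\bs q$ \emph{steep at} $x$ if $|\bs q\cdot\bs f'(x)|\geq|\bs q|^{1/2}$. The next two lemmas follow \cite{BKM01}.

\begin{lem}\label{lem:steep}
For every $\bs q$ and $\delta>0$, the set of $x\in I$ at which $\bs q$ is steep and $\|\bs q\cdot\bs f(x)\|\leq\delta$ has measure $O(\delta)$.
\end{lem}

\begin{proof}
We may assume that $\delta\leq1$. Let $F:=\bs q\cdot\bs f$, and fix $M\geq1$, independent of $\bs q$, such that $|F''|\leq M|\bs q|$ on $I$. Put $\lambda:=|\bs q|^{-1/2}/(2M)$ and cut $I$ into $O(1/\lambda)$ intervals of length at most $\lambda$.

Suppose that one of them contains a point where $|F'|=D\geq|\bs q|^{1/2}$. Then $D/2\leq|F'|\leq3D/2$ on that interval. Hence $F$ comes within $\delta$ of $O(D\lambda+1)$ integers there, each on a set of measure at most $4\delta/D$. Since $1/D\leq2M\lambda$, the interval contributes $O(\delta\lambda)$.
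\end{proof}

\begin{lem}\label{lem:flat}
For almost every $x\in I$, only finitely many $\bs q$ with $\rho(\bs q)\leq|\bs q|^{1/4}$ are not steep at $x$.
\end{lem}

\begin{proof}
For $\bs t\in\mb Z_{\geq0}^n$ consider the vectors with
\begin{equation}\label{eq:dyadic}
2^{t_i}\leq q_i^+<2^{t_i+1}\qquad(i=1,\dotsc,n).
\end{equation}
Suppose that $m:=\max_it_i\geq1$. Apply Theorem \ref{thm:BKM} with
$$\delta=2^{(m+1)/4-t_1-\dotsb-t_n},\qquad K=2^{(m+1)/2},\qquad H_i=2^{t_i+1}.$$
Both $\delta$ and $\xi$ are $O(2^{-m/4})$. So the set of $x$ for which the range \eqref{eq:dyadic} contains a vector as in the statement has measure $O(2^{-\kappa m/4})$. This is summable over $\bs t$, and the Borel--Cantelli Lemma applies.
\end{proof}

The series $\sum_{\bs q}\Pi(\bs q)^{-1}(\log\Pi(\bs q))^{-n-1}$ converges. By Lemmas \ref{lem:steep} and \ref{lem:flat}, for almost every $x$ the inequality $\rho(\bs q)\leq(\log\Pi(\bs q))^{-n-1}$ has only finitely many solutions. For such $x$ no $\rho(\bs q)$ vanishes, since otherwise all multiples of $\bs q$ would be solutions. This proves the first half of part $i)$.

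\begin{lem}\label{lem:crude}
If the first inequality in Theorem \ref{thm:count} $i)$ holds, then for all $Y\geq 1$
$$\sum_{|\bs q|\leq Y}\frac1{\rho(\bs q)}\ll_{\bs\alpha}(\log Y)^{2n+2}.$$
\end{lem}

\begin{proof}
Fix a range \eqref{eq:dyadic} and put $Q:=2^{t_1+\dotsb+t_n}$. Apply the hypothesis to the $O(Q)$ vectors in this range and to their differences. It shows that the points $\bs q\cdot\bs\alpha$ modulo $1$ are at distance $\gg Q^{-1}(\log Q)^{-n-1}$ from $0$ and from each other. So the range contributes $O((\log Q)^{n+2})$. There are $O((\log Y)^n)$ ranges.
\end{proof}

We now prove part $ii)$. For $\bs j\in\mb Z_{\geq1}^n$ put $J:=\max_ij_i$. Let $X_{\bs j}(x)$ be the sum of $1/\rho(\bs q)$ over the vectors that are steep at $x$ and satisfy
$$|q_i|\leq\exp(2^{j_i})\quad(i=1,\dotsc,n),\qquad2^{-AJ}\leq\rho(\bs q)\leq2^{AJ}.$$
By Lemma \ref{lem:steep}, for fixed $\bs q$ each dyadic range of values of $\rho(\bs q)$ contributes $O(1/\Pi(\bs q))$ to the integral of $X_{\bs j}$. Hence
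$$\int_IX_{\bs j}(x)\,dx\ll J\,2^{j_1+\dotsb+j_n}.$$
Since $\sum_{\bs j}J^{-n-\eta}<\infty$, Markov's inequality and the Borel--Cantelli Lemma give, for almost every $x$ and all $\bs j$,
\begin{equation}\label{eq:X}
X_{\bs j}(x)\ll J^{n+1+\eta}\,2^{j_1+\dotsb+j_n}.
\end{equation}
For $\bs j=(J,\dotsc,J)$ we use $\sum_JJ^{-1-\eta}<\infty$ instead and obtain the exponent $2+\eta$.

Given $\bs T$, let $j_i\geq1$ be minimal with $\log T_i\leq2^{j_i}$. Then $L\leq2^J\leq2L$ and $2^{j_1+\dotsb+j_n}\leq2^nV$. We may assume that $L$ is large in terms of $x$. By part $i)$ and $A\geq n+2$, every term of $R(\bs\alpha,\bs T,L^A)$ then has $\rho(\bs q)\geq2^{-AJ}$. So the steep vectors contribute at most $X_{\bs j}(x)$.

By Lemma \ref{lem:flat}, the other vectors, apart from a fixed finite set, satisfy $|\bs q|^{1/4}<\rho(\bs q)\leq L^A$. By Lemma \ref{lem:crude} they contribute $O((\log L)^{2n+2})$, which is $O(V)$ because $V\geq L$. Part $ii)$ now follows from \eqref{eq:X}.

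\subsection{Estimating the sum $R^*$}

For integers $t\geq1$ and $s_1,\dotsc,s_n\geq1$ write
$$Q:=2^t,\qquad\delta_i:=2^{-s_i},\qquad v=v(t,\bs s):=Q\delta_1\dotsm\delta_n,$$
and let
$$M_{t,\bs s}(x):=\#\{Q/2<q\leq Q:\|qf_i(x)\|\leq\delta_i,\ i=1,\dotsc,n\}.$$
Call $(t,\bs s)$ \emph{admissible} if $v\geq Q^{-1/4}$, that is, if $s_1+\dotsb+s_n\leq5t/4$.

\begin{prop}\label{prop:mean}
For every admissible pair there is a set $E_{t,\bs s}\subset I$ of measure $O(Q^{-\kappa/4})$ such that
$$\int_{I\setminus E_{t,\bs s}}M_{t,\bs s}(x)\,dx\ll v.$$
\end{prop}

\begin{proof}
Relabel the coordinates so that $\delta_1=\min_i\delta_i$, and put $\lambda:=(\delta_1/Q)^{1/2}$. Let $E=E_{t,\bs s}$ be the set of $x\in I$ for which some non-zero $(h_0,\bs h)\in\mb Z^{n+1}$ satisfies
\begin{equation}\label{eq:E}
|h_0+\bs h\cdot\bs f(x)|<\frac1Q,\qquad\left|\frac{\bs h\cdot\bs f'(x)}{f_1'(x)}\right|<\frac1{Q\lambda},\qquad|h_i|<\frac1{\delta_i}\quad(i\geq2).
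\end{equation}
The first inequality forces $\bs h\neq\bs0$, and the others bound $|h_1|$ uniformly in $x$. Apply Theorem \ref{thm:BKM} with $\delta=1/Q$, $K=\max_I|f_1'|/(Q\lambda)$, and $H_i=1/\delta_i$ for $i\geq2$. For $H_1$ take any number exceeding the other $H_i$ and the bound on $|h_1|$. Then $H_1$ cancels in $\xi$, and
$$\xi\ll\frac1{Q^2\lambda\delta_2\dotsm\delta_n}=\frac\lambda v\leq Q^{-1/4}.$$
This gives the required bound for the measure of $E$.

Cut $I$ into $O(1/\lambda)$ intervals of length at most $\lambda$. Let $I'$ be one of them that contains a point $x_0\notin E$. For $(q,\bs p)\in\mb Z^{n+1}$ put
$$y_i:=p_i-qf_i(x_0),\qquad z_i:=y_i-\frac{f_i'(x_0)}{f_1'(x_0)}\,y_1.$$
The points $(q,y_1,z_2,\dotsc,z_n)$ form a unimodular lattice $\Lambda$. The identity
$$h_0q+\bs h\cdot\bs p=(h_0+\bs h\cdot\bs f(x_0))\,q+\frac{\bs h\cdot\bs f'(x_0)}{f_1'(x_0)}\,y_1+\sum_{i\geq2}h_iz_i$$
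shows that the quantities in \eqref{eq:E} are the coordinates of the points of the dual lattice. As $x_0\notin E$, Lemma \ref{lem:box} applies with $r=1$. Thus every box with sides $Q,Q\lambda,\delta_2,\dotsc,\delta_n$ contains $O(Q^2\lambda\delta_2\dotsm\delta_n)$ points of $\Lambda$.

Now suppose that $Q/2<q\leq Q$ and that $|qf_i(x)-p_i|\leq\delta_i$ for all $i$ and some $x\in I'$. Since $Q\lambda^2=\delta_1\leq\delta_i$, Taylor's formula gives
$$y_i=q(x-x_0)f_i'(x_0)+O(\delta_i).$$
Hence $y_1=O(Q\lambda)$ and $z_i=O(\delta_i)$ for $i\geq2$. These points lie in $O(1)$ boxes of the above size. Moreover, $|f_1'|\gg1$, so each pair $(q,\bs p)$ occurs for a set of $x$ of measure $O(\delta_1/Q)$. Therefore
$$\int_{I'}M_{t,\bs s}(x)\,dx\ll Q^2\lambda\delta_2\dotsm\delta_n\cdot\frac{\delta_1}Q=\lambda v.$$
Summing over the intervals $I'$ completes the proof.
\end{proof}

For each $t$ there are $O(t^n)$ admissible pairs. So almost every $x$ lies in only finitely many of the sets $E_{t,\bs s}$. Let $\widetilde M_{t,\bs s}$ equal $M_{t,\bs s}$ outside $E_{t,\bs s}$ and $0$ on it.

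To finish part $i)$, consider for large $t$ the $O(t^{n-1})$ vectors $\bs s$ with
\begin{equation}\label{eq:level}
s_1+\dotsb+s_n=t+\lceil(n+1)\log_2t\rceil.
\end{equation}
These pairs are admissible and have $v\leq t^{-n-1}$. So the integrals of the corresponding $\widetilde M_{t,\bs s}$ have a finite sum. It follows that, almost surely, $M_{t,\bs s}(x)=0$ for all but finitely many of these pairs.

Suppose that $2^{t-1}<q\leq2^t$ and $\rho^*(q)\leq2^{-n-2}t^{-n-1}$. Take each $s_i\geq 1$ maximal with $\|q\alpha_i\|\leq2^{-s_i}$, or arbitrarily large if $\|q\alpha_i\|=0$. Then $s_1+\dotsb+s_n$ is at least the right-hand side of \eqref{eq:level}. After lowering some $s_i$, the integer $q$ is counted by a pair satisfying \eqref{eq:level}. Hence there are almost surely only finitely many such $q$. As before, this excludes $\rho^*(q)=0$, and part $i)$ follows.

For part $iii)$, let
$$X^*_J(x):=\sum_{(t,\bs s)}\frac{\widetilde M_{t,\bs s}(x)}{v(t,\bs s)},$$
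where the sum is over the admissible pairs with $t\leq2^J$ and $|\log_2v|\leq(A+1)J$. For fixed $t$, the sum $s_1+\dotsb+s_n$ takes $O(J)$ values, each $O(2^J)$. So there are $O(J2^{nJ})$ pairs, and Proposition \ref{prop:mean} gives $\int_IX_J^*\ll J2^{nJ}$. Consequently, for almost every $x$ and all $J\geq 1$,
\begin{equation}\label{eq:X*}
X_J^*(x)\ll J^{2+\eta}\,2^{nJ}.
\end{equation}

Let $T$ be large and let $J$ be minimal with $2^J\geq4\log T$. To each $q\geq 2$ occurring in $R^*(\bs\alpha,T,(\log T)^A)$ attach its dyadic index $t\leq2^J$ and the maximal $s_i$ as above. Then
$$\rho^*(q)\leq v(t,\bs s)\leq2^{n+1}\rho^*(q).$$
By part $i)$, we have $t^{-n-1}\ll v\ll(\log T)^A$. So, for all $q$ outside a finite set depending only on $x$, the pair $(t,\bs s)$ occurs in $X_J^*$ and $x\notin E_{t,\bs s}$. Thus
$$R^*(\bs\alpha,T,(\log T)^A)\ll1+X_J^*(x),$$
and part $iii)$ follows from \eqref{eq:X*}.\qed

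\section{Proof of Theorem \ref{thm:sums}}

Fix $\bs\alpha$ satisfying the conclusions of Theorem \ref{thm:count}. By part $i)$, the numbers $1,\alpha_1,\dotsc,\alpha_n$ are linearly independent over $\mb Q$. When dealing with $S^*$ we write $L:=\log T$. In both cases we may assume that $L$ is large in terms of $\bs\alpha$, since otherwise the sums have a bounded number of terms. Put
$$P:=L^{4n+3},\qquad\theta:=1+1/L.$$
Note that an interval $(y/\theta,y]$ has length $y/(L+1)$.

\subsection{Estimating the sum $S$}

For each $i$, partition the integers in $[0,T_i]$ as follows. The \emph{long} parts consist of the integers in $(Q_i/\theta,Q_i]$, where $Q_i=T_i\theta^{-k}\geq L^3$ and $k\in\mb Z_{\geq0}$. Each remaining integer $q_i$ forms a part by itself, for which we put $Q_i:=q_i^+<L^3$. Let $B\neq\{\bs0\}$ be a product of parts and let $Q:=Q_1\dotsm Q_n$. Then $\ln Q\leq nL$ and
\begin{equation}\label{eq:const}
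\theta^{-n}Q\leq\Pi(\bs q)\leq Q\qquad(\bs q\in B).
\end{equation}

\begin{lem}\label{lem:block}
If $P/Q\leq\delta<1/2$, then
$$\#\{\bs q\in B:\|\bs q\cdot\bs\alpha\|\leq\delta\}=2\delta\,\#B\,(1+O(1/L)).$$
\end{lem}

\begin{proof}
Let $\mathcal I$ be the set of indices of the long parts of $B$. It is non-empty, because $Q>L^{3n}$. We are counting the points of the unimodular lattice
$$\Big\{\Big((q_i)_{i\in\mathcal I},\ \sum_{i\in\mathcal I}q_i\alpha_i-p\Big):q_i,p\in\mb Z\Big\}$$
in a box with sides $Q_i/(L+1)$, for $i\in\mathcal I$, and $2\delta$. The coordinates outside $\mathcal I$ only translate this box. Its volume is $2\delta\,\#B\,(1+O(L^{-2}))$.

The dual lattice consists of the points $((p_i-m\alpha_i)_{i\in\mathcal I},m)$ with $p_i,m\in\mb Z$. Suppose that a non-zero dual point satisfies
$$|m|<\frac L{2\delta},\qquad|p_i-m\alpha_i|<\frac{L(L+1)}{Q_i}\quad(i\in\mathcal I).$$
Then $m\neq0$, since $Q_i\geq L^3$ for $i\in\mathcal I$. Also $\|m\alpha_i\|\leq L^3/Q_i$ for every $i$, trivially so for $i\notin\mathcal I$. Hence
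$$\rho^*(|m|)\leq\frac{L^{3n+1}}{\delta Q}\leq L^{-n-2}.$$
As $|m|\leq Q\leq e^{nL}$, this contradicts Theorem \ref{thm:count} $i)$. So Lemma \ref{lem:box} applies with $r=L$.
\end{proof}

For $Q\geq2P$ and $0<u\leq1/2$ we have
$$\min\{1/u,Q/P\}=2+\int_{P/Q}^{1/2}\bs1_{\{u\leq\delta\}}\frac{d\delta}{\delta^2}.$$
Lemma \ref{lem:block} therefore gives
$$\sum_{\bs q\in B}\min\left\{\frac1{\|\bs q\cdot\bs\alpha\|},\frac QP\right\}=\#B\,\big(2\ln Q+O(\log L)\big).$$
This also holds for $Q<2P$, because then each summand is at most $2$ and $\ln Q\ll\log L$. By \eqref{eq:const}, we deduce that
$$\sum_{\bs q\in B}\frac1{\Pi(\bs q)}\min\left\{\frac1{\|\bs q\cdot\bs\alpha\|},\frac QP\right\}=\sum_{\bs q\in B}\frac{2\ln\Pi(\bs q)+O(\log L)}{\Pi(\bs q)}.$$
The truncation affects only terms with $\|\bs q\cdot\bs\alpha\|<P/Q$, and these have $\rho(\bs q)<P$. Summing over $B$, we obtain
\begin{equation}\label{eq:Sfinal}
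S(\bs\alpha,\bs T)=2\sum_{0\leq q_i\leq T_i}\frac{\ln\Pi(\bs q)}{\Pi(\bs q)}+O\big(V\log L+R(\bs\alpha,\bs T,P)\big).
\end{equation}

\subsection{Estimating the sum $S^*$}

For $\bs k=(k_0,\dotsc,k_n)\in\mb Z_{\geq0}^{n+1}$ put $Q:=T\theta^{-k_0}$ and $\delta_i:=\theta^{-k_i}/2$. The sets
$$C_{\bs k}:=\{Q/\theta<q\leq Q:\ \delta_i/\theta<\|q\alpha_i\|\leq\delta_i,\ i=1,\dotsc,n\}$$
partition the integers in $[1,T]$. Let $Y:=\ln(T/P)/\ln\theta$. If $k_0+\dotsb+k_n>Y$, then $\rho^*(q)<P$ on $C_{\bs k}$. So these sets together contribute at most $R^*(\bs\alpha,T,P)$.

Suppose now that $k_0+\dotsb+k_n\leq Y$. Then $Q\geq P$ and $Q\delta_1\dotsm\delta_n\geq2^{-n}P$. The elements of $C_{\bs k}$ correspond to the points of the lattice $\{(m,m\bs\alpha-\bs p):m\in\mb Z,\ \bs p\in\mb Z^n\}$ in $2^n$ boxes with sides $Q/(L+1)$ and $\delta_i/(L+1)$. The dual points are $(h_0-\bs h\cdot\bs\alpha,\bs h)$ with $(h_0,\bs h)\in\mb Z^{n+1}$. A non-zero dual point with
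$$|h_0-\bs h\cdot\bs\alpha|<\frac{L(L+1)}Q,\qquad|h_i|<\frac{L(L+1)}{\delta_i}\quad(i=1,\dotsc,n)$$
would have $\bs h\neq\bs0$, $\log\Pi(\bs h)\ll L$, and $\rho(\bs h)\ll L^{2n+2}/P=L^{-2n-1}$. Theorem \ref{thm:count} $i)$ rules this out. By Lemma \ref{lem:box} with $r=L$,
$$\#C_{\bs k}=\frac{2^nQ\delta_1\dotsm\delta_n}{(L+1)^{n+1}}\,(1+O(1/L)).$$
On $C_{\bs k}$ we have $\rho^*(q)=Q\delta_1\dotsm\delta_n(1+O(1/L))$. Hence $C_{\bs k}$ contributes $2^n(L+1)^{-n-1}(1+O(1/L))$ to $S^*$. The number of these vectors $\bs k$ is
$$\binom{\lfloor Y\rfloor+n+1}{n+1}=\frac{\big((L+1)\ln(T/P)\big)^{n+1}}{(n+1)!}\,(1+O(1/L)).$$
Since $\ln(T/P)=L+O(\log L)$, we conclude that
\begin{equation}\label{eq:S*final}
S^*(\bs\alpha,T)=\frac{2^n}{(n+1)!}L^{n+1}+O\big(L^n\log L+R^*(\bs\alpha,T,P)\big).
\end{equation}

\subsection{Completion of Proof}

Inserting Theorem \ref{thm:count} $ii)$ and $iii)$ into \eqref{eq:Sfinal} and \eqref{eq:S*final} gives \eqref{eq:S} and \eqref{eq:S*}. The main term in \eqref{eq:S} equals
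$$2\sum_{i=1}^n\Bigg(\sum_{1\leq m\leq T_i}\frac{\ln m}m\Bigg)\prod_{j\neq i}\Bigg(\sum_{0\leq m\leq T_j}\frac1{m^+}\Bigg).$$
The first inner sum is $\frac12(\log T_i)^2+O(1)$. The others are $\log T_j+O(1)$ and at least $1$. So the main term is $\asymp LV\asymp V\log\bar T$ for large $L$, and it is asymptotic to $nV\log\bar T$ as $\min_iT_i\to\infty$. The error term is $o(LV)$. This proves \eqref{eq:Fre} and \eqref{eq:sim}.\qed

\appendix

\section{Proof of Theorem \ref{thm:disc}}\label{app}

The theorem follows from the case $T_1=\dotsb=T_n$ of Theorem \ref{thm:count} $ii)$ and the following deterministic inequality.

\begin{prop}
If $1,\alpha_1,\dotsc,\alpha_n$ are linearly independent over $\mb Q$, then for all integers $N\geq2$
$$\Delta(\bs\alpha,N)\ll_n(\log N)^n+R\big(\bs\alpha,(8N,\dotsc,8N),4^n\big).$$
\end{prop}

\begin{proof}
Let $K_j(y)$ be the Jackson kernel, that is, the multiple of $(\sin(2^j\pi y)/\sin(\pi y))^4$ with integral $1$ over $\mb R/\mb Z$. It is a trigonometric polynomial of degree at most $2^{j+1}$, and $0\leq K_j(y)\ll2^j(1+2^j\|y\|)^{-4}$. Let $J$ be minimal with $2^J\geq N$.

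If $\chi$ is the indicator function of an arc with endpoints $a$ and $b$, write $\chi=g_0+\dotsb+g_J$, where
$$g_0:=\chi*K_0,\qquad g_j:=\chi*(K_j-K_{j-1})\quad(0<j<J),\qquad g_J:=\chi-\chi*K_{J-1}.$$
The decay of $K_j$ gives
$$|g_j(y)|\ll w_j(y):=(1+2^j\|y-a\|)^{-2}+(1+2^j\|y-b\|)^{-2}.$$
Half of the mass of $K_j$ lies within $O(2^{-j})$ of $0$, and $w_j$ varies by a bounded factor on that scale. So $w_j\ll F_j:=w_j*K_j$. The function $F_j$ is a non-negative trigonometric polynomial of degree at most $2^{j+1}$ and integral $O(2^{-j})$.

Taking products, we write the indicator function of any box as $\sum_{\bs t}g_{\bs t}$, with $\bs t\in\{0,\dotsc,J\}^n$ and $|g_{\bs t}|\ll F_{\bs t}$. Fix $\bs t$ and put
$$Q:=2^{t_1+\dotsb+t_n},\qquad\mathcal H:=\{\bs h\in\mb Z^n:|h_i|\leq2^{t_i+1},\ i=1,\dotsc,n\}.$$
All Fourier coefficients of $F_{\bs t}$ and $g_{\bs t}$ are $O(1/Q)$. Those of $F_{\bs t}$ vanish outside $\mathcal H$. The same holds for $g_{\bs t}$ if $Q<N$, since then every $t_i<J$. Define
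$$W_{\bs t}:=1+\sum_{\substack{\bs h\neq\bs0,\ |h_i|\leq2^{t_i+2}\\ \|\bs h\cdot\bs\alpha\|\leq1/Q}}\frac1{Q\|\bs h\cdot\bs\alpha\|}.$$
We claim that
\begin{equation}\label{eq:piece}
\sum_{m=1}^Ng_{\bs t}(m\bs\alpha)=N\int g_{\bs t}+O(W_{\bs t}).
\end{equation}

Each summand of $W_{\bs t}$ is at least $1$. By taking differences, we see that an arc of length $1/Q$ contains $\bs h\cdot\bs\alpha$ for at most $W_{\bs t}$ vectors $\bs h\in\mathcal H$. Therefore
\begin{equation}\label{eq:spacing}
\sum_{\bs h\in\mathcal H}\min\left\{1,(Q\|\bs h\cdot\bs\alpha\|)^{-2}\right\}\ll W_{\bs t}.
\end{equation}
For any integer $m_0$, the standard bound for the Fej\'er kernel and \eqref{eq:spacing} give
\begin{equation}\label{eq:run}
\sum_{m_0\leq m<m_0+Q}|g_{\bs t}(m\bs\alpha)|\ll\sum_{|m-m_0|<2Q}\left(1-\frac{|m-m_0|}{2Q}\right)F_{\bs t}(m\bs\alpha)\ll W_{\bs t}.
\end{equation}
If $Q\geq N$, this proves \eqref{eq:piece}, because $N\int g_{\bs t}=O(1)$.

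If $Q<N$, then by \eqref{eq:run} the left-hand side of \eqref{eq:piece} differs by $O(W_{\bs t})$ from
$$\frac1Q\sum_{r=0}^{Q-1}\sum_{m=1}^Ng_{\bs t}((m+r)\bs\alpha).$$
Expand $g_{\bs t}$ into its Fourier series and sum the two geometric progressions. The result is $N\int g_{\bs t}$ plus an error of order at most
$$\sum_{\bs h\in\mathcal H\setminus\{\bs0\}}\frac1{Q\|\bs h\cdot\bs\alpha\|}\min\left\{1,\frac1{Q\|\bs h\cdot\bs\alpha\|}\right\}.$$
The terms with $\|\bs h\cdot\bs\alpha\|\leq1/Q$ occur in $W_{\bs t}$, and the others are bounded by \eqref{eq:spacing}. This proves \eqref{eq:piece}.

It remains to sum over $\bs t$. If $\bs h$ occurs in $W_{\bs t}$, then $h_i^+\leq2^{t_i+2}$ for all $i$. In particular $|\bs h|\leq8N$ and $\rho(\bs h)\leq4^n$. The sum of $1/Q$ over the $\bs t$ in which a given $\bs h$ occurs is $O(1/\Pi(\bs h))$. Hence
$$\Delta(\bs\alpha,N)\ll\sum_{\bs t}W_{\bs t}\ll(J+1)^n+R\big(\bs\alpha,(8N,\dotsc,8N),4^n\big).\qedhere$$
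\end{proof}

\end{document}
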